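\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}

\title{A Brill--Noether existence theorem for nodal curves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(S,L)$ be a general primitively polarized K3 surface of genus $p$. If the
normalization of a curve in $|L|$ has genus $g$ and carries a $g^r_d$, then
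$p\ge (r+1)(g-d+r)$, by a theorem of Flamini, Knutsen and Pacienza. The
corresponding existence problem was solved for $r=1$ by Ciliberto and Knutsen.
For every $r\ge2$ and $d\le g-1$ we prove that the inequality is also sufficient
when $\rho>-g/2$, and when $\rho\ge -g+\frac43r+44$. For $\rho<0$ we construct
nodal curves with birational series, in families of the expected dimension
$g+\rho$. For each $g$ and $r$, this covers all but at most twelve of the degrees
for which the expected dimension is nonnegative.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Let $(S,L)$ be a primitively polarized K3 surface of genus
$p$, so that $L^2=2p-2$. The word \emph{general} refers to a dense Zariski open
subset of the irreducible moduli space $\mathcal K_p$ of such pairs. Put
\[
\rho=g-(r+1)(g-d+r).
\]
The Severi variety $V_g(S)\subset|L|$ of integral nodal curves of geometric genus
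$g$ has pure dimension $g$. Let $\mathcal G^r_d(S,g)\to V_g(S)$ parametrize such
curves together with a $g^r_d$ on the normalization. Each of its components has
dimension at least $g+\rho$, the \emph{expected dimension}. If $\rho\ge0$, every
curve of genus $g$ has a $g^r_d$, so the existence problem concerns $\rho<0$.

\subsection*{Previous results}
Suppose that the normalization of an integral curve in $|L|$ has genus $g$ and
carries a $g^r_d$. Building on work of Lazarsfeld and G\'omez, Flamini, Knutsen
and Pacienza \cite[Theorem 1]{FKP} proved that if $\Pic S=\Z L$, then
$\rho_{sing}:=\rho+p-g\ge0$, that is,
\begin{equation}\label{FKP}
p\ \ge\ (r+1)(g-d+r).
\end{equation}
Ciliberto and Knutsen \cite[Theorem 3.1 and its proof]{CK} showed that
\eqref{FKP} holds whenever all members of $|L|$ are integral, hence for general
$(S,L)$. Applying it to the multiples of the series, they obtained
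\begin{equation}\label{CK}
p\ \ge\ (lr+1)\bigl(g-l(d-r)\bigr)\qquad\text{for all }l\ge1 .
\end{equation}
For $r=1$ they proved that \eqref{CK} is also sufficient, and found components of
the expected dimension \cite[Theorem 0.1]{CK}. Knutsen and Torelli \cite{KT}
extended this to pencils with prescribed ramification.

For $r\ge2$ and $\rho<0$ we know of no general existence theorem on a general K3
surface beyond what can be deduced from pencils. For example, doubling the
pencils of \cite{CK} attains \eqref{FKP} when $r=2$, $d$ is even and
$2d-4\le g\le 3d-6$, but the resulting series map the curve onto a conic. On
abelian surfaces there is a higher rank existence theorem for smooth curves, with
$-r(r+2)\le\rho<0$ and $d\ge r(r+1)$ \cite{KLM}. In $\mathcal M_g$, with no
surface involved, Pflueger \cite{Pf} constructed components of Brill--Noether
loci of the expected dimension for $\rho\ge-g+3$, and in a larger asymptotic
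range.

\subsection*{New results}
We prove the converse of \eqref{FKP} in every rank $r\ge 2$. As usual, Serre
duality reduces the existence problem to $d\le g-1$.

\begin{thmA}
Let $r\ge2$, $d\le g-1$ and $\rho<0$. Assume one of the following:
\[
\textup{(a) }\ \rho>-\tfrac12 g;\qquad
\textup{(b) }\ \rho\ge-g+\tfrac43r+44;\qquad
\textup{(c) }\ r=2\ \text{ and }\ \rho\ge-g+10 .
\]
Let $(S,L)\in\mathcal K_p$ be general, with $p\ge g$. The following are
equivalent.
\begin{enumerate}
\item[(i)] Some integral curve in $|L|$ has a normalization of genus $g$ carrying
a $g^r_d$.
\item[(ii)] $p\ge(r+1)(g-d+r)$.
\item[(iii)] $\mathcal G^r_d(S,g)$ has an irreducible component of dimension
$g+\rho$ which is generically finite onto its image in $V_g(S)$, and whose general
member is a complete, base point free series mapping the curve birationally onto
its image in $\PP^r$.
\end{enumerate}
\end{thmA}

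The expected dimension is nonnegative exactly when $\rho\ge-g$, and it changes by
$r+1$ when $d$ changes by $1$. So, for given $g$ and $r$, the hypotheses omit at
most twelve of the degrees with $-g\le\rho<0$. They omit at most four if $r=2$,
and at most two if $r\ge63$. Since $(r+1)^2\le 2g$ in this range, (b) holds for
every $r$ once $\rho\ge-g+2\sqrt g+44$. We do not settle the omitted degrees, and
we do not claim that every component has the expected dimension.

The theorem does not extend to $\rho<-g$, even if \eqref{FKP} is replaced by
\eqref{CK}. In particular, (c) is optimal up to the additive constant.

\begin{propB}
Let $r=2$, $\rho<-g$ and $p=3(g-d+2)$. Then \textup{(i)} fails for general
$(S,L)\in\mathcal K_p$. If moreover $2g\le7(d-2)$, all the inequalities
\eqref{CK} nevertheless hold.
\end{propB}

\subsection*{Method}
We reduce the problem to rational curves in which $g$ pairs of points
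$t_i,\,t_i+j_i$ are glued, where the $j_i$ are positive integers with sum $p$
(Section \ref{sec:K3}). The degenerate K3 surface and the chains of rational
curves used there are those of \cite{CK}. We then assemble the
$(r+1)\times(g-d+r)$ rectangle from smaller Young diagrams, which we call tiles
(Sections \ref{sec:glue} and \ref{sec:comb}). This adapts the regeneration of
limit linear series of Eisenbud and Harris \cite{EH2}, and the idea of building a
rectangle from inexpensive pieces comes from \cite{Pf}.

The difficulty is that each node has only one free parameter and that the bound
\eqref{FKP} leaves no slack. The main new ingredient is a family of arbitrarily
large tiles which attain the analogue of \eqref{FKP} and move in only four
dimensions (Section \ref{sec:P}). They come from chords of a conic through the
base points of a pencil of conics.

Throughout, $a=r+1$ and $b=g-d+r$. Thus
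\[
3\le a\le b,\qquad g+\rho=2g-ab,\qquad d+1-a=g-b .
\]

\section{Good points}

We work with germs of reduced complex spaces and use the following standard fact.

\begin{itemize}
\item[(F)] Let $Y\to\Theta$ be a holomorphic map to a manifold, and let $y\in Y$.
Suppose that $\dim_yY\ge N+\dim\Theta$ and that the fibre through $y$ has
dimension at most $N$ at $y$. Then every neighbourhood of $y$ meets all
sufficiently close fibres, and near $y$ these have dimension at most $N$.
\end{itemize}
Indeed, cutting with $N$ suitable hypersurfaces gives a finite map from a germ of
dimension at least $\dim\Theta$, and such a map of germs is surjective. The last
assertion is semicontinuity of fibre dimension.

Let $\mathcal C\to B$ be a family of integral projective curves of arithmetic
genus $g$ with at most nodes. Let $G(B)$ be the space of triples $x=(\beta,A,V)$,
where $\beta\in B$, $A$ is a line bundle of degree $d$ on $\mathcal C_\beta$, and
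$V\subset H^0(A)$ has dimension $a$. The usual construction
\cite[Chapter XXI]{ACG} presents $G(B)$ locally as the zero locus of a section of
a vector bundle on a Grassmann bundle over the relative Picard space, which is
smooth over $B$. It gives
\begin{equation}\label{lower}
\dim_xG(B)\ge\dim_\beta B+\rho .
\end{equation}
Call $x$ \emph{good} if
\begin{enumerate}
\item[(G1)] $\dim_xG(B)\le g+\rho$;
\item[(G2)] $x$ is isolated in the fibre of $G(B)$ over $\beta$;
\item[(G3)] $V$ is base point free and maps $\mathcal C_\beta$ birationally onto
its image.
\end{enumerate}

\begin{lemma}\label{persist}
Let $B\to\Theta$ be a map to a manifold, sending $\beta$ to $0$, with
$\dim_\beta B\ge g+\dim\Theta$. Let $x$ be a good point of $G(B_0)$ over $\beta$.
Then every neighbourhood of $x$ in $G(B)$ contains good points of $G(B_\theta)$
for all $\theta$ near $0$.
\end{lemma}

\begin{proof}
By \eqref{lower}, fact (F) applies to $G(B)\to\Theta$ with $N=g+\rho$. Conditions
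(G2) and (G3) are open. For birationality, note that it amounts to the
reducedness of the image cycle.
\end{proof}

\section{Strings and tiles}

Let $j=(j_1,\dots,j_h)$ be positive integers. We call $|j|=\sum j_i$ the
\emph{length}. Let $U_j\subset\C^h$ be the set of $t$ for which the $2h$ points
$t_i,\,t_i+j_i$ are distinct. We call the pairs $(t_i,t_i+j_i)$ \emph{strings}.
Gluing the two ends of each string in $\PP^1$ gives a family of integral nodal
curves $C_t$ of arithmetic genus $h$ over $U_j$. We say that $t$ is
\emph{separated} if the sets $\{t_i,t_i+1,\dots,t_i+j_i\}$ are pairwise disjoint.

The line bundles of a given degree $k$ on $C_t$ are parametrized by
$c\in(\C^*)^h$. The sections of such a bundle form the subspace $M(t,c)_{\le k}$
of elements of degree at most $k$ in
\[
M(t,c)=\{F\in\C[u]:\ F(t_i+j_i)=c_iF(t_i)\text{ for all }i\}.
\]
The space $M(t,c)$ has codimension $h$ in $\C[u]$. Hence the degrees
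$\alpha_1<\alpha_2<\cdots$ of its nonzero elements have the form
\[
\alpha_i=h+i-1-\lambda_i
\]
for a partition $\lambda=\lambda(t,c)$. The next lemma is the analogue of
\eqref{FKP}. Its proof is a discrete version of the Wronskian count in
\cite{EH1}.

\begin{lemma}\label{casorati}
$|\lambda(t,c)|\le|j|$.
\end{lemma}

\begin{proof}
Take $N$ large and choose $F_i\in M(t,c)$ of degree $\alpha_i$ for $1\le i\le N$.
Let
\[
W(u)=\det\bigl(F_i(u+k)\bigr)_{1\le i\le N,\ 0\le k<N}.
\]
Replace the columns by successive finite differences. The leading terms then give
a nonzero Vandermonde determinant in the $\alpha_i$, so
$\deg W=\sum\alpha_i-\binom N2=Nh-|\lambda|$.

For each string and each $0\le k<N-j_i$, the columns $k$ and $k+j_i$ are
proportional at $u=t_i-k$. At a given value of $u$, different strings involve
disjoint pairs of columns. A determinant vanishes to order at least the corank,
so $\deg W\ge\sum(N-j_i)=Nh-|j|$.
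\end{proof}

The set $Z_\lambda=\{(t,c):\lambda(t,c)\supseteq\lambda\}$ is Zariski closed in
$U_j\times(\C^*)^h$. Only finitely many partitions occur. So, near a point with
$\lambda(t,c)=\lambda$, every point of $Z_\lambda$ has partition exactly
$\lambda$.

\begin{defn}
A \emph{tile} of shape $\lambda$, genus $h$ and length $|j|$ is a point
$(t,c)\in U_j\times(\C^*)^h$ such that
\begin{enumerate}
\item[(T1)] $t$ is separated, and $\lambda(t,c)=\lambda$ has at most three rows;
\item[(T2)] $\dim_{(t,c)}Z_\lambda\le2h-|\lambda|$;
\item[(T3)] $(t,c)$ is isolated in the fibre of $Z_\lambda$ over $t$;
\item[(T4)] the two-dimensional space $M(t,c)_{\le\alpha_2}$ has no common zero in
$\C$.
\end{enumerate}
Its \emph{defect} is $2h-|\lambda|$.
\end{defn}

There are two elementary tiles, both of defect $1$.

\emph{The box.} Take one string, of any length, and $c=1$. The degrees are
$0,2,3,\dots$, so the shape is $(1)$. The locus $Z_{(1)}$ is given by $c=1$.

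\emph{The tile $\sT$.} Take the strings $(-\frac12,\frac12)$ and $(-1,1)$, with
$c=(1,1)$. The space $M$ is spanned by the even polynomials and the odd
polynomials vanishing at $\frac12$ and $1$. The degrees are $0,2,4,5,\dots$, so
the shape is $(2,1)$, the genus is $2$ and the length is $3$. The locus
$Z_{(2,1)}$ is given by $c=(1,1)$ together with the condition that the two
strings have the same midpoint.

In both cases (T1)--(T3) follow from these descriptions, and (T4) holds because
$1\in M$.

\section{Large tiles of defect four}\label{sec:P}

\begin{prop}\label{P}
For every even $w\ge4$ with $w\not\equiv6\pmod 8$ there is a tile $\sP_w$ of
shape $(w,w,w)$, length $3w$ and defect $4$.
\end{prop}

Write $w=2m-4$, so that $m\ge4$ and $m\not\equiv1\pmod4$. The strings will be
indexed by \emph{edges} $e=(n,n')$, with $j_e=n'-n$. The \emph{inner} edges are
the pairs with $1\le n<n'\le m$ and $n'-n\le3$. The \emph{outer} edges are
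$(0,1)$ and $(m,m+1)$. Thus
\[
h=3m-4,\qquad |j|=(m-1)+2(m-2)+3(m-3)+2=3w,\qquad 2h-3w=4 .
\]

\subsection*{Step 1: a configuration of chords}
Let $f(u)=(1,u,u^2)$ parametrize the conic $Q=x_0x_2-x_1^2=0$. Let
$\ell_{\xi,\eta}$ be the linear form with $\ell_{\xi,\eta}(f(u))=(u-\xi)(u-\eta)$.
Choose numbers $\varphi_n$ depending only on $n$ modulo $4$, as follows:
$\varphi_1=0$, $\varphi_m=m+1$, and the other two values $\sigma,\sigma'$ are
general. Let $R$ be a quadratic form with
$R(f(u))=\prod_{i\in\Z/4}(u-\varphi_i)$. It is unique modulo $Q$, so the rational
function $\zeta=R/Q$ is unique up to an additive constant.

For $1\le n\le m$, let $\Lambda_n$ be the line through $f(n)$ and $f(\varphi_n)$.
The function $\zeta|_{\Lambda_n}$ has a single pole, which is simple and lies at
$f(n)$. Its inverse is therefore
\[
z\longmapsto[\,zf(n)+y_n^0\,]
\]
for a unique $y^0_n\in\C^3$. For an inner edge $e=(n,n')$, the lines $\Lambda_n$
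and $\Lambda_{n'}$ meet off the conic. Let $z^0_e$ be the value of $\zeta$ at
their intersection. For the two outer edges, let $z_e^0$ be the value of
$\zeta|_{\Lambda_1}$ at $f(0)$ and of $\zeta|_{\Lambda_m}$ at $f(m+1)$,
respectively.

\begin{lemma}\label{distinct}
If the closed intervals spanned by two distinct edges $e,\tilde e$ meet, then
$z^0_e\ne z^0_{\tilde e}$. In particular, any four consecutive lines $\Lambda_n$
form a nodal quartic.
\end{lemma}

\begin{proof}
The edge $(0,1)$ meets only the edges $(1,n')$. The corresponding points of
$\Lambda_1$ lie on and off the conic respectively, and $\zeta|_{\Lambda_1}$ is
injective. The same argument applies to $(m,m+1)$.

Now let both edges be inner. There are three ways to split $\Z/4$ into two pairs
$I,I'$. For at least one of them, each of the two edges has one end in $I$ and
one in $I'$. Fix such a splitting. After adding a constant to $\zeta$, we may take
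$R$ to be the product of the two forms $\ell$ given by the values of $\varphi$ on
$I$ and on $I'$.

Write an edge as $\{n,n'\}$, where $n\equiv i$, $n'\equiv i'$, $I=\{i,k\}$ and
$I'=\{i',k'\}$. Here we allow $n>n'$. The point $\Lambda_n\cap\Lambda_{n'}$ is
$P=f(\varphi_i)+\vartheta f(n)$, where
\[
(\varphi_i-n')(\varphi_i-\varphi_{i'})+\vartheta(n-n')(n-\varphi_{i'})=0 .
\]
We have $Q(P)=\vartheta(n-\varphi_i)^2$ and
$\ell_{\varphi_i,\varphi_k}(P)=\vartheta(n-\varphi_i)(n-\varphi_k)$. Since
$\ell_{\varphi_{i'},n'}(P)=0$, we also have
\[
\ell_{\varphi_{i'},\varphi_{k'}}(P)
=(n'-\varphi_{k'})\bigl(\varphi_i-\varphi_{i'}+\vartheta(n-\varphi_{i'})\bigr)
=\frac{(n'-\varphi_{k'})(\varphi_i-\varphi_{i'})(n-\varphi_i)}{n-n'} .
\]
Therefore
\begin{equation}\label{z}
z_e^0=\frac{(\varphi_i-\varphi_{i'})(n-\varphi_k)(n'-\varphi_{k'})}{n-n'} .
\end{equation}

It suffices to show that the two edges give different elements of
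$\C[\sigma,\sigma']$. We use unique factorization. The number of variables among
$\varphi_k,\varphi_{k'}$ can be read from \eqref{z}: it is the number of factors
$\sigma-\nu$ or $\sigma'-\nu$ with $1\le\nu\le m$.

If this number is two, these factors determine $n$ and $n'$.

If it is one, that factor determines one end, say $n$. The other nonconstant
factor is $\varphi_i-\varphi_{i'}$, and it determines $i$ and $i'$. The remaining
scalar $(n'-\varphi_{k'})/(n-n')$ then determines $n'$, because
$\varphi_{k'}\in\{0,m+1\}$ differs from $n$.

If it is zero, then $i,i'$ are the classes of the two variables, and
$(n-\varphi_k)(n'-\varphi_{k'})<0$. So \eqref{z} determines the sign of $n-n'$ as
well as the classes of $n$ and $n'$. Two distinct edges with the same such data
differ by a translation by a nonzero multiple of $4$, so their intervals are
disjoint.
\end{proof}

\subsection*{Step 2: smoothing the conic and its chords}
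For $\eps\in\C$ and $y\in(\C^3)^m$ put
\[
f_\eps(u)=f(u)+\eps\sum_{n=1}^m\frac{y_n}{u-n}.
\]
Define $X_n(z)=zf_\eps(n+\eps z)$ for $1\le n\le m$, and $X_n(z)=f_\eps(n+\eps z)$
for $n=0,m+1$. These extend holomorphically to $\eps=0$, where they become
$zf(n)+y_n$ and $f(n)$, respectively. Consider the $3h$ equations
\begin{equation}\label{collide}
X_{n'}(z_e)=\kappa_eX_n(z_e)\qquad\text{for all edges }e=(n,n'),
\end{equation}
in the unknowns $\eps$, $y$, $z\in\C^h$ and $\kappa\in(\C^*)^h$. Step 1 gives a
solution $(0,y^0,z^0,\kappa^0)$. Let $Y$ be the germ of the solution set at this
point. Then $\dim Y\ge1+3m+2h-3h=5$.

\begin{lemma}\label{rigid}
The fibre $Y_0=\{\eps=0\}$ has dimension at most $4$, and $(0,y^0,z^0,\kappa^0)$
is its only point with $z=z^0$.
\end{lemma}

\begin{proof}
A point of $Y_0$ gives parametrized lines $\Lambda_n'$ close to $\Lambda_n$. The
line $\Lambda'_n$ meets the conic at $f(n)$ and at a point $f(\varphi_n')$ with
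$\varphi'_n$ close to $\varphi_n$. The outer equations say that $\varphi'_1=0$
and $\varphi'_m=m+1$.

Let $\Gamma$ be the nodal quartic formed by four consecutive lines. By the inner
equations, the parameters on these lines agree at the six nodes. They define a
rational function on $\Gamma$ whose only poles are simple poles at the four
points $f(n)$. Its product with $Q$ is a section of $\OO_\Gamma(2)$, hence the
restriction of a quadratic form $R'$. A quadratic form is determined by its
restriction to three distinct lines. So the same $R'$ works for every set of four
consecutive lines, and the parameter on every $\Lambda_n'$ is $R'/Q$.

The polynomial $R'(f(u))$ has degree at most $4$. It is nonzero at $u=1$ and
vanishes at every $\varphi_n'$. Thus $\varphi_n'$ is its unique root near
$\varphi_n$. Consequently $R'$ determines the lines and their parametrizations,
and hence the point of $Y_0$. The form $R'$ depends holomorphically on that
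point. It lies in the four-dimensional space of forms vanishing at $f(0)$ and
$f(m+1)$, so $\dim Y_0\le4$.

Now suppose that $z=z^0$. Some projective transformation takes $\Lambda_n$ to
$\Lambda'_n$ for $1\le n\le4$. It respects the parameter at the three nodes on
each line, hence everywhere on these lines. It therefore fixes
$f(1),\dots,f(4)$, so it is the identity. Thus $R'=R$, and the two solutions
coincide.
\end{proof}

\subsection*{Step 3: proof of Proposition \ref{P}}
By (F), $Y$ has points with $\eps\ne0$ arbitrarily close to its base point. At
such a point the fibre $Y_\eps$ has dimension at most $4$. By Lemma \ref{rigid}
and semicontinuity, the point is isolated among the solutions with the same
$(\eps,z)$. Put
\[
t_e=n+\eps z_e\quad\text{for }e=(n,n'),\qquad
(G_0,G_1,G_2)=f_\eps(u)\prod_{n=1}^m(u-n).
\]
By Lemma \ref{distinct}, $t$ is separated. The $G_i$ are polynomials of degrees
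$m,m+1,m+2$. For fixed $\eps\ne0$, the map $y\mapsto\langle G_0,G_1,G_2\rangle$
is an isomorphism onto the open cell of $\Gr(3,\C[u]_{\le m+2})$ consisting of the
spaces with these three degrees. This follows from division with remainder by
$\prod(u-n)$.

The equations \eqref{collide} say that $G_0,G_1,G_2\in M(t,c)$, where $c_e$ is
$\kappa_e$ times a nonzero factor depending only on $\eps$ and $z_e$. Hence
$\alpha_3\le m+2$, that is, $\lambda_3\ge h-m=w$. Since $|j|=3w$, Lemma
\ref{casorati} forces $\lambda(t,c)=(w,w,w)$. This proves (T1). At all nearby
points of $Z_{(w,w,w)}$, the space $M_{\le m+2}$ is three-dimensional and lies in
the open cell above. So $Y_\eps$ is locally identified with $Z_{(w,w,w)}$, which
proves (T2) and (T3).

Suppose that (T4) fails along a sequence of such points tending to the base
point, and let $u_\eps$ be a common zero of $G_0$ and $G_1$. If
$(u_\eps-n)/\eps\to\infty$ for all $1\le n\le m$, then the first coordinate of
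$f_\eps(u_\eps)$ tends to $1$, a contradiction. Otherwise, along a subsequence,
$(u_\eps-n)/\eps$ tends to some $z\in\C$ for some $n$. Then the first two
coordinates of the nonzero vector $zf(n)+y_n^0$ vanish. So $\Lambda_n$ contains a
third point $(0:0:1)$ of the conic, again a contradiction. \qed

\section{Gluing tiles}\label{sec:glue}

A \emph{tiling} of the rectangle $a\times b$, with $a$ rows and $b$ columns, is a
list of boxes, tiles $\sT$ and tiles $\sP_w$ whose shapes
$\lambda^1,\dots,\lambda^k$ satisfy the following condition: the Schur function
$s_{(b^a)}$ occurs in $s_{\lambda^1}\cdots s_{\lambda^k}$. The genus, length and
defect of a tiling are the sums of those of its tiles. A tiling of genus $g$ has
defect $2g-ab=g+\rho$.

\begin{prop}\label{glue}
Suppose that $a\times b$ has a tiling of genus $g$ and length $p$ which contains
a box. Then, for some $j\in\Z_{>0}^g$ with $|j|=p$, the space $G(U_j)$ has a good
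point over a separated $t$.
\end{prop}

We use the following theorem of Eisenbud and Harris \cite[Theorem 2.3]{EH1}.
Schubert varieties in $\Gr(a,\C[u]_{\le d})$ defined by orders of vanishing at
distinct points of $\PP^1$ intersect in the expected dimension, and their
intersection is nonempty if the product of their classes is nonzero.

\begin{proof}
Let the $l$-th tile be $(t^l,c^l)$, of genus $h_l$, and put
$\alpha^l_i=h_l+i-1-\lambda^l_i$ for $1\le i\le a$.

\smallskip
\emph{Step 1: a series on $\PP^1$.}
Choose distinct points $q_1,\dots,q_k\in\C$, and impose the vanishing sequence
$\alpha^l$ at $q_l$. This Schubert condition has partition
$(h_l-\lambda^l_a,\dots,h_l-\lambda^l_1)$. The corresponding
$\mathrm{GL}_a$-module is the dual of the module of $\lambda^l$, tensored with
$\det^{h_l}$. By the definition of a tiling, the tensor product of these modules
contains $\det^{g-b}=\det^{d+1-a}$. So all $\alpha_i^l\le d$, and the product of
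the Schubert classes is a positive multiple of the class of a point.

The intersection is therefore finite and nonempty. Let $V_0$ be one of its
points. The imposed conditions account for all zeros of the Wronskian. So $V_0$
has vanishing sequence exactly $\alpha^l$ at $q_l$, and $(0,1,\dots,r)$ at every
other point of $\PP^1$.

We claim that, for suitable $q_l$, the map $\Phi_0:\PP^1\to\PP^r$ defined by
$V_0$ is birational onto its image. After removing base points, the vanishing
sequence begins with $(0,2,3)$ at the points $q_l$ of boxes, with $(0,2,4)$ at
those of tiles $\sT$, and with $(0,1,2)$ everywhere else. Suppose that
$\Phi_0=\Psi\circ\pi$, where $\pi:\PP^1\to\PP^1$ has degree at least $2$. The
sequence of $\Phi_0$ at $u$ is the sequence of $\Psi$ at $\pi(u)$ multiplied by
the ramification index. So $\pi$ is ramified only at the points of tiles $\sT$,
and the fibre of $\pi$ through a box point consists of $\deg\pi$ distinct box
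points.

Fix the points of the tiles $\sT$. By the theorem of Eisenbud and Harris for
pencils, there are then only finitely many possibilities for $\pi$, up to
automorphisms of the target. Choose the box points so that none of these maps
identifies two of them. As there is at least one box, the claim follows.

\smallskip
\emph{Step 2: regeneration.}
For each $l$ and $i$ introduce unknowns $x^{l,i}_0,\dots,x^{l,i}_d$, normalized by
$x^{l,i}_\nu=\delta_{ii'}$ for $\nu=\alpha^l_{i'}$. This leaves
$N=a(d+1-a)$ unknowns for each $l$. Put
\[
f_{l,i}(u)=\sum_\nu\eps^{\max(\alpha^l_i-\nu,\,0)}\,x^{l,i}_\nu\,(u-q_l)^\nu,
\qquad
F_{l,i}(v)=\sum_\nu\eps^{\max(\nu-\alpha^l_i,\,0)}\,x^{l,i}_\nu\,v^\nu .
\]
Then
\begin{equation}\label{scale}
f_{l,i}(q_l+\eps v)=\eps^{\alpha^l_i}F_{l,i}(v).
\end{equation}
For each $l$ the polynomials $f_{l,1},\dots,f_{l,a}$ are linearly independent.
Let the $(t^l,c^l)$ vary as well, and impose two conditions:
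\begin{itemize}
\item $F_{l,i}\in M(t^l,c^l)$ for all $l,i$, which is $ag$ equations;
\item $V=\langle f_{l,1},\dots,f_{l,a}\rangle$ is independent of $l$, which is
locally $(k-1)N$ equations.
\end{itemize}
At $\eps=0$, the polynomial $F_{l,i}$ is monic of degree $\alpha^l_i$, the
polynomial $f_{l,i}$ vanishes to order $\alpha^l_i$ at $q_l$, and the two involve
disjoint sets of unknowns. So the tiles and $V_0$ give a solution with $\eps=0$.
Let $Y$ be the germ of the solution set there. Then
\[
\dim Y\ge1+2g+N-ag=1+g+\rho .
\]

On the fibre $Y_0$, the space $V$ satisfies the Schubert conditions of Step 1, so
it equals $V_0$. This determines the $f_{l,i}$. Also $(t^l,c^l)\in Z_{\lambda^l}$,
so its partition is exactly $\lambda^l$, and it determines the normalized
$F_{l,i}$. Thus $Y_0$ injects into $\prod Z_{\lambda^l}$. By (T2),
$\dim Y_0\le g+\rho$. By (T3), the base point is isolated in its fibre under the
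map to $(\eps,t^1,\dots,t^k)$.

By (F), $Y$ has points with $\eps\ne0$ arbitrarily close to the base point. For
such a point, use the coordinate $u/\eps$ on $\PP^1$, and let $t$ consist of all
the strings of the $t^l$, translated by $q_l/\eps$. Then $t$ is separated, and
the length is $p$. For fixed $\eps\ne0$ and each $l$, the unknowns $x^{l,i}_\nu$
are coordinates on an affine chart of the Grassmannian. By \eqref{scale}, the
first set of equations says that $V\subset M(t,c)$. So $Y_\eps$ is identified with
an open subset of $G(U_j)$. By semicontinuity, its points satisfy (G1) and (G2).

\smallskip
\emph{Step 3: condition \textup{(G3)}.}
Take a sequence of points of $Y$ with $\eps\ne0$ tending to the base point. We
claim that if $u_\eps\to q_l$, then eventually $f_{l,1}$ and $f_{l,2}$ do not both
vanish at $u_\eps$, and
\begin{equation}\label{line}
\frac{f_{l,i}(u_\eps)}{\max\bigl(|f_{l,1}(u_\eps)|,|f_{l,2}(u_\eps)|\bigr)}
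\longrightarrow0\qquad\text{for }i\ge3 .
\end{equation}
We may assume that $v=(u_\eps-q_l)/\eps$ converges in $\PP^1$. If the limit is
finite, the claim follows from \eqref{scale} and (T4). If $v\to\infty$, then
$f_{l,i}(u_\eps)=(u_\eps-q_l)^{\alpha^l_i}(1+o(1))$, and the claim follows again.

Since $V_0$ has no base points outside the $q_l$, the claim shows that $V$ is
eventually base point free. Let $\Phi_\eps$ be the map it defines, in the basis
$f_{1,i}$. The transition matrices between the $k$ bases converge to invertible
matrices. So, by \eqref{line}, all limits of $\Phi_\eps(u_\eps)$ with
$u_\eps\to q_l$ lie on a fixed line $\Pi_l\subset\PP^r$.

The map $\Phi_0$ is birational onto a nondegenerate curve, and $r\ge2$. So we can
choose $u_0\notin\{q_1,\dots,q_k\}$ such that $\Phi_0$ is unramified at $u_0$, the
point $\Phi_0(u_0)$ has no other preimage, and $\Phi_0(u_0)\notin\bigcup\Pi_l$.
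Suppose that $\Phi_\eps$ is not birational along a subsequence. Since it is
unramified at $u_0$, there are points $u_\eps\ne u_0$ with
$\Phi_\eps(u_\eps)=\Phi_\eps(u_0)$. A limit point of the $u_\eps$ cannot be $u_0$,
because the $\Phi_\eps$ are eventually injective on a fixed neighbourhood of
$u_0$. By the choice of $u_0$, it cannot be any $q_l$ or any other point. This
contradiction proves (G3).
\end{proof}

\section{Tiling a rectangle}\label{sec:comb}

\begin{prop}\label{tiling}
Under any of the hypotheses \textup{(a)}, \textup{(b)}, \textup{(c)} of
Theorem A, and for every $p\ge ab$, the rectangle $a\times b$ has a tiling of
genus $g$ and length $p$ which contains a box.
\end{prop}

If all its boxes have length $1$, a tiling has length $ab$. Lengthening one box
gives any larger length. So it suffices to find a tiling of defect $g+\rho$
containing a box. Every tiling has defect congruent to $ab$, hence to $g+\rho$,
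modulo $2$.

In this section we tile rectangles of all sizes. The product $s_\lambda s_\mu$
contains $s_{\lambda+\mu}$ and $s_{\lambda\cup\mu}$. So tilings of two rectangles
with a common side combine to a tiling of their union. Also, in a product of
Schur functions containing $s_{(b^a)}$, a factor may be replaced by any product
containing that factor. For instance, $\sT$ may be replaced by three boxes, which
raises the defect by $2$.

\begin{lemma}\label{Ttile}
For $k,l\ge2$, the rectangle $k\times l$ has a tiling by $\lfloor kl/3\rfloor$
tiles $\sT$ and at most two boxes.
\end{lemma}

\begin{proof}
By the Littlewood--Richardson rule, $s_{21}^2$ contains $s_{33}$, $s_{222}$,
$s_{321}$ and $s_{411}$. Moreover $s_{321}s_{21}$ contains $s_{333}$, and
$s_{333}s_{411}$ contains $s_{4443}$. So $2\times3$, $3\times2$ and $3\times3$ are
tiled by copies of $\sT$. The same then holds for $3\times l$ and $k\times3$.
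Removing such strips reduces the lemma to $k,l\in\{2,4\}$. In those cases, add
boxes to $(2,1)$, $(3,3)$, $(2,2,2)$ or $(4,4,4,3)$.
\end{proof}

Call an integer $w\ge0$ \emph{admissible} if it is even and
$w\not\equiv6\pmod8$. For admissible $w$, the rectangle $3\times w$ has a tiling
of defect at most $4$: the empty tiling, two copies of $\sT$, or $\sP_w$. Every
integer $x\ge0$ can be written as $w+e$ with $w$ admissible and $0\le e\le3$. The
rectangle $3\times e$ has a tiling of defect at most $3$. Hence
\begin{equation}\label{seven}
\text{every rectangle $3\times x$ has a tiling of defect at most $7$.}
\end{equation}

\begin{lemma}\label{LR}
\textup{(1)} For $k\ge3$, the power $s_{(w^3)}^{\,k}$ contains $s_{((3w)^k)}$.

\textup{(2)} For $n\ge1$ and $0\le ne\le b$, the product
$s_{((ne)^3)}\,s_{((b-e)^3)}^{\,n}$ contains $s_{(b^{3n})}$.
\end{lemma}

\begin{proof}
The space $H^0(\Gr(3,k),\OO(w))$ is dual to the Schur module of shape $(w^3)$. So
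$\prod s_{(w_i^3)}$ contains a rectangle with $k$ rows exactly when there is a
nonzero $\mathrm{SL}_k$-invariant section of multidegree $(w_i)$ on a product of
copies of $\Gr(3,k)$.

(1) For $w=1$, Pieri's rule gives the multiplicity as the Kostka number
$K_{(k^3),(3^k)}$. This is positive because $(k^3)$ dominates $(3^k)$. Take the
$w$-th power of the resulting invariant.

(2) Consider $n+1$ three-dimensional subspaces of $\C^{3n}$, numbered
$0,\dots,n$. Let $D_i$ be the determinant of all of them except the $i$-th. The
invariant $D_0^{\,b-ne}(D_1\cdots D_n)^e$ has multidegree $(ne,b-e,\dots,b-e)$.
\end{proof}

\begin{lemma}\label{interp}
Suppose that $a\times b$ has a tiling of defect $\Delta$ containing a tile $\sT$
and a box. If $\Delta\le\Delta'\le ab$ and $\Delta'\equiv\Delta\pmod2$, then it
has a tiling of defect $\Delta'$ containing a box.
\end{lemma}

\begin{proof}
For $w>4$, replace $\sP_w$ by $\sP_{w'}$ and $w-w'$ copies of $\sT$, where $w'$ is
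the preceding admissible number. This raises the defect by $w-w'\in\{2,4\}$.
Replace $\sP_4$ by four copies of $\sT$, which preserves the defect. Continue
until no tile $\sP_w$ is left. Any value skipped along the way is obtained by
replacing one $\sT$ by three boxes instead. Finally, replace the tiles $\sT$ by
boxes, one at a time. The process ends with $ab$ boxes, of total defect $ab$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tiling}]
In case (a) we have $ab+3\rho=g+2\rho>0$. By Lemma \ref{Ttile}, after replacing
some tiles $\sT$ by boxes, there is a tiling by $-\rho$ tiles $\sT$ and $g+2\rho$
boxes. Its defect is $g+\rho$.

In the other cases, note that $g+\rho<ab$. By Lemma \ref{interp} and parity, it
suffices to find a tiling of defect less than $g+\rho+2$ containing a tile $\sT$
and a box.

In case (c), tile $3\times(b-2)$ by \eqref{seven}, and tile $3\times2$ by one
$\sT$ and three boxes. The defect is at most $11<g+\rho+2$.

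In case (b), write $a=3n+k$ with $k\in\{3,4,5\}$. Choose an admissible $w$ with
$0\le\lfloor(b-2)/3\rfloor-w\le3$. Then $l=b-3w$ satisfies $2\le l\le13$. Cut
$a\times b$ into three rectangles.
\begin{itemize}
\item The rectangle $3n\times b$. Choose $0\le e\le3$ with $b-e$ admissible. Then
$ne\le a\le b$. Lemma \ref{LR}(2) and \eqref{seven} give a tiling of defect at
most $4n+7$.
\item The rectangle $k\times3w$. Lemma \ref{LR}(1) gives a tiling of defect at
most $4k$.
\item The rectangle $k\times l$. Lemma \ref{Ttile} gives a tiling by
$\lfloor(kl-1)/3\rfloor\ge1$ tiles $\sT$ and at least one box. Its defect is at
most $kl/3+2\le13k/3+2$.
\end{itemize}
The total defect is at most
\[
4n+7+4k+\tfrac{13}3k+2=\tfrac43a+7k+9\le\tfrac43r+44+\tfrac43<g+\rho+2 .\qedhere
\]
\end{proof}

\section{From strings to K3 surfaces}\label{sec:K3}

\begin{prop}\label{K3}
Let $g\ge3$ and $j\in\Z_{>0}^g$, and put $p=|j|$. If $G(U_j)$ has a good point
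over a separated $t$, then $\mathcal G^r_d(S,g)$ has a good point for general
$(S,L)\in\mathcal K_p$.
\end{prop}

The surface and the curves in Steps 2 and 3 follow \cite[\S\S4--6]{CK}. We give
the details needed here.

\begin{proof}
\emph{Step 1: elliptic strings.}
Fix an elliptic curve $E$, viewed as a quotient of $\C$, with Weierstrass function
$\wp$. Fix $u_0\in E$ with $2u_0\ne0$. The function
\[
\psi_\tau(v)=\frac{\wp(u_0+\tau v)-\wp(u_0)}{\tau\,\wp'(u_0)}
\]
extends holomorphically to $\tau=0$, with $\psi_0(v)=v$. Apply Lemma
\ref{persist} to the curves obtained by gluing $\psi_\tau(t_i)$ to
$\psi_\tau(t_i+j_i)$, with $\tau$ as the coordinate on $\Theta$. For small
$\tau\ne0$ we get a good point over some $t'$ close to $t$. Put
$u_i=u_0+\tau t_i'$. Then the family
\[
C(\mathbf u)=\PP^1\big/\bigl(\wp(u_i)\sim\wp(u_i+j_i\tau),\ 1\le i\le g\bigr),
\]
over an open subset of $E^g$, has a good point over $\mathbf u=(u_1,\dots,u_g)$.
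Since $\tau$ is small and $t'$ is separated, $p\tau\ne0$ in $E$, and
\begin{equation}\label{points}
\text{the points }\pm(u_i+k\tau),\quad 1\le i\le g,\ 0\le k\le j_i,\quad
\text{are pairwise distinct.}
\end{equation}

\smallskip
\emph{Step 2: a degenerate K3 surface.}
Consider the line bundles
\[
\LL_1=\OO_E(2[0]),\qquad\LL_2=\OO_E([0]+[\tau]),\qquad\LL_3=\OO_E([0]+[p\tau]).
\]
Embed $E$ in $R_1=\PP^1\times\PP^1$ by $|\LL_1|$ and $|\LL_3|$, and call the
corresponding rulings $D_1$ and $D_3$. Embed $E$ in a second copy of
$\PP^1\times\PP^1$ by $|\LL_1|$ and $|\LL_2|$, and let $D_2$ be the ruling cutting
out $|\LL_2|$. The product of the two normal bundles of $E$ has degree $16$.
Choose a reduced divisor in its linear system which avoids the points
\eqref{points}. Let $R_2$ be the blow-up of the second quadric along this
divisor. Then $S_0=R_1\cup_ER_2$ is a $d$-semistable K3 surface of type II.

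The classes $D_3+(p-1)D_1$ on $R_1$ and $pD_2$ on $R_2$ have isomorphic
restrictions to $E$. They glue to a line bundle $H_0$ on $S_0$. For every $k$, the
bundle $\OO_{R_1}(D_3+kD_1-E)$ has no cohomology. Hence
\begin{equation}\label{trace}
H^0(R_1,D_3+kD_1)\cong H^0(E,\LL_3\otimes\LL_1^k),
\end{equation}
and $H^i(S_0,H_0)\cong H^i(R_2,pD_2)$. So $h^0(H_0)=p+1$ and the higher
cohomology vanishes.

We use Friedman's theorem \cite[Theorem 5.10]{Fr}. The versal deformation of
$S_0$ has a smooth $20$-dimensional component containing a smooth divisor
$\mathcal D$. The divisor parametrizes the locally trivial $d$-semistable
deformations, and the other fibres are smooth K3 surfaces. Along $E$ the family
has local equation $xy=\theta$, where $\theta$ is an equation of $\mathcal D$.

We have $h^1(\OO_{S_0})=0$ and $h^2(\OO_{S_0})=1$. By the exponential sequence,
the locus over which $H_0$ extends is the zero set of a single holomorphic
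function. This locus does not contain $\mathcal D$. Indeed, we can vary $\LL_3$
and keep $d$-semistability by moving the $16$ points, and then the two
restrictions to $E$ are no longer isomorphic. So the locus contains an arc through
the origin which is not contained in $\mathcal D$.

We obtain a family $(S_s,H_s)$ over a disc, with local equation $xy=s^\mu$ along
$E$ for some $\mu\ge1$. For $s\ne0$, the surface $S_s$ is a smooth K3 surface and
$H_s^2=2p-2$. The classes $D_1$ and $D_2$ have the same degree on $E$, so they
come from a class in $H^2(S_0,\Z)$. This class extends to the family, and its
intersection number with $H_s$ is $D_1\cdot(D_3+(p-1)D_1)+pD_2^2=1$. Hence $H_s$
is primitive.

\smallskip
\emph{Step 3: a curve in $|H_0|$.}
For each $i$, form a chain from $-u_i$ to $u_i+j_i\tau$ out of the following
fibres:
\begin{itemize}
\item the fibres of $D_2$ joining $-(u_i+(k-1)\tau)$ to $u_i+k\tau$, for
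$1\le k\le j_i$;
\item the fibres of $D_1$ joining $u_i+k\tau$ to $-(u_i+k\tau)$, for
$1\le k<j_i$.
\end{itemize}
In total there are $p$ fibres of $D_2$ and $\delta=p-g$ fibres of $D_1$. By
\eqref{trace} there is a unique curve $\Gamma\in|D_3+(g-1)D_1|$ cutting out
$\sum_i\bigl([-u_i]+[u_i+j_i\tau]\bigr)$ on $E$. By \eqref{points} it contains no
fibre of $D_1$. So it is a smooth section of that ruling, transverse to $E$.

The union $X_0$ of $\Gamma$ and the chains is a nodal member of $|H_0|$. It has
$2p$ nodes on $E$. It has $\delta$ further nodes, which we call \emph{marked},
where $\Gamma$ meets the fibres of $D_1$. Normalizing the marked nodes and
contracting the chains gives exactly $C(\mathbf u)$.

\smallskip
\emph{Step 4: deformation.}
The systems $|H_s|$ form a $\PP^p$-bundle over the disc. Let $B$ be the germ at
$X_0$ of the locus where the marked nodes persist. It is defined by $\delta$
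equations, so $\dim B\ge g+1$. Normalize the marked nodes over $B$ and pass to
stable models. This gives a family of integral curves of arithmetic genus $g$
with central member $C(\mathbf u)$.

Consider a curve in the fibre $B_0$. On $R_2$ it consists of $p$ fibres of $D_2$.
On $R_1$ it is a section plus fibres of $D_1$, and it is singular near each
marked node. So it contains $\delta$ fibres close to the original ones. It has
exactly one point on $E$ near each of the $2p$ points of $X_0\cap E$, so the
chains persist. By \eqref{trace}, it is therefore the curve of Step 3 for a unique
nearby value of $\mathbf u$. Thus Step 3 gives a holomorphic bijection of germs
$(E^g,\mathbf u)\to B_0$, and $G(B_0)$ has a good point. By Lemma \ref{persist},
so does $G(B_s)$ for small $s\ne0$.

For $s\ne0$, all nodes on $E$ are smoothed. To see this, take local coordinates
$x,y,z$ in which the surfaces are $xy=s^\mu$. Since $X_0$ cuts a reduced divisor
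on $E$, the equation of a nearby curve can be solved for $z$. The curve is then
locally isomorphic to $\{xy=s^\mu\}$. So the curves in $B_s$ have exactly $\delta$
nodes and connected normalization. Hence $B_s$ is open in the Severi variety
$V_g(S_s)$.

Since $|H_s|$ has an integral member, $H_s$ is nef and big, and it has no higher
cohomology. The deformation space $\Theta$ of the pair $(S_s,H_s)$ is smooth of
dimension $19$. The relative Severi variety over $\Theta$ is locally defined by
$\delta$ equations in a $\PP^p$-bundle, so it has dimension at least $g+19$. By
Lemma \ref{persist}, good points exist for all pairs near $(S_s,H_s)$. The line
bundle is ample on a dense open subset of $\Theta$. So the pairs having a good
point contain a nonempty Euclidean open subset of $\mathcal K_p$. They form a
constructible set and $\mathcal K_p$ is irreducible, so they contain a dense
Zariski open subset.
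\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem A]
The implication (iii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(ii) is the
known bound \eqref{FKP}.

Assume (ii), that is, $p\ge ab$. Note that $2g>ab\ge9$. By Propositions
\ref{tiling}, \ref{glue} and \ref{K3}, the space $\mathcal G^r_d(S,g)$ has a good
point. By \eqref{lower} and (G1), an irreducible component through this point has
dimension $g+\rho$. Its general point satisfies (G2) and (G3). So the component
is generically finite onto its image, and its general series is base point free
and birational. That series is also complete, since otherwise it would move in
the positive-dimensional Grassmannian $\Gr(a,H^0(A))$, contrary to (G2).
\end{proof}

\begin{proof}[Proof of Proposition B]
For $r=2$, the condition $\rho<-g$ means that $g>3d-6$. Suppose that the
normalization $C$ of a curve as in (i) carries a net $(A,V)$ of degree $d$.

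If $\operatorname{Sym}^2V\to H^0(A^2)$ is injective, then $C$ has a $g^5_{2d}$.
By \eqref{FKP}, $6(g-2d+5)\le3(g-d+2)$, that is, $g\le3d-8$. Otherwise $V$ maps
$C$ onto a smooth conic. Then $C$ has a pencil of degree $k\le d/2$, and hence a
$g^3_{3k}$. By \eqref{FKP}, $4(g-3k+3)\le3(g-d+2)$, so $g\le3d-6$. Both cases
contradict $g>3d-6$.

Finally, assume also that $2g\le7(d-2)$. Then $d>2$, so
$q(l)=(2l+1)(g-l(d-2))$ is concave in $l$. We have $q(1)=p$ and
$q(2)-q(1)=2g-7(d-2)\le0$. Hence $q(l)\le p$ for all integers $l\ge1$, which is
\eqref{CK}.
\end{proof}

\end{document}
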